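\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmH}{Theorem H}
\newtheorem*{thmG}{Theorem G}
\newtheorem*{propA}{Proposition A}
\newtheorem*{propB}{Proposition B}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of the homogeneity of the spectrum]{A Short Proof of the Homogeneity of the Spectrum for Quasi-Periodic Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
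Damanik, Goldstein, Schlag, and Voda proved that the spectrum of an analytic one-frequency Schr\"odinger operator is homogeneous in the sense of Carleson when the Lyapunov exponent is positive and the frequency is strongly Diophantine. They proved the same, uniformly in $N$, for the union over all phases of the Dirichlet spectra on $[-N,N]$. We give a short proof of both statements. It uses the H\"older continuity of the Lyapunov exponent and otherwise only classical tools. The proof also shows that the gap with label $k$ has length $O(\exp(-\kappa\sqrt{|k|}))$, and that gaps longer than $e^{-M}$ are separated by a negative power of $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a real-analytic, real-valued function on $\T=\R/\Z$. This paper concerns the operators
\[
[H(x)\varphi](n)=-\varphi(n-1)-\varphi(n+1)+V(x+n\omega)\varphi(n)
\]
on $\ell^2(\Z)$, with a frequency in
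\[
\T_{c,a}=\Bigl\{\omega:\ \norm{n\omega}\ge \frac{c}{n(\log n)^a}\ \text{ for all } n\ge2\Bigr\}.
\]
We write $L(E)$ for the Lyapunov exponent, $\cS_\omega$ for the common spectrum of the operators $H(x)$, and $H_\Lambda(x)$ for the Dirichlet restriction to an interval $\Lambda\subset\Z$. The finite volume counterpart of $\cS_\omega$ is
\[
\cS_{N,\omega}=\bigcup_{x\in\T}\spec H_{[-N,N]}(x),\qquad N\ge1 .
\]
Following Carleson \cite{Car83}, we call a closed set $\cS\subset\R$ \emph{$\tau$-homogeneous} if $|\cS\cap(E-\sigma,E+\sigma)|>\tau\sigma$ whenever $E\in\cS$ and $0<\sigma\le\diam\cS$. This property is the standing hypothesis in the inverse spectral theory of Sodin and Yuditskii \cite{SodYud97}. Our aim is a simple proof of the main theorem of Damanik, Goldstein, Schlag, and Voda \cite{DGSV18}. We keep their names for the theorems.

\begin{thmH}
Let $\omega\in\T_{c,a}$ and $\gamma>0$, and let $\cS$ be either $\cS_\omega$ or one of the sets $\cS_{N,\omega}$. There are $\sigma_0,C>0$, depending only on $V,c,a,\gamma$, such that if $E_0\in\cS$ and $L(E_0)\ge\gamma$, then
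\begin{equation}\label{eq:local}
|\cS\cap(E_0-\sigma,E_0+\sigma)|\ge\sigma-C\sigma^2\ge\sigma/2,\qquad 0<\sigma\le\sigma_0 .
\end{equation}
Consequently:
\begin{enumerate}
\item[(a)] If $L\ge\gamma$ on $\R$, then $\cS$ is $\tau$-homogeneous with $\tau=\tau(V,c,a,\gamma)$.
\item[(b)] If $L\ge\gamma$ on $(E',E'')$ and $\cS\cap(E'-\varepsilon,E''+\varepsilon)=\cS\cap(E',E'')$ for some $\varepsilon>0$, then $\cS\cap(E',E'')$ is empty or $\tau$-homogeneous with $\tau=\tau(V,c,a,\gamma,\varepsilon)$.
\end{enumerate}
\end{thmH}

\noindent\textbf{Remarks.} (1) The bound in \cite{DGSV18} is $\sigma/2$. The leading term $\sigma$ in \eqref{eq:local} is optimal, as one sees at the edge of a gap.

(2) For $V(x)=2\lambda\cos2\pi x$ one has $L\ge\log|\lambda|$, so (a) applies when $|\lambda|>1$. Aubry duality then gives the homogeneity of $\cS_\omega$ for $|\lambda|<1$ as well. The finite scale localization theory in the second half of \cite{DGSV18} is not needed for this, and we do not treat it.

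\medskip

For small potentials in the continuum, Damanik, Goldstein, and Lukic \cite{DGL16} deduced homogeneity from two facts: gaps with large labels are short, and gaps with small labels are far apart. Leguil \cite{Leg16} and Leguil, You, Zhao, and Zhou \cite[Section 7.1]{LYZZ17} turned this into a criterion, namely that decay of the gaps together with H\"older continuity of the integrated density of states implies homogeneity. They obtained the decay from almost reducibility. That covers subcritical energies and, by duality, the non-critical almost Mathieu operator. For general potentials with $L>0$, the paper \cite{LYZZ17} relies on \cite{DGSV18}, where the labels play no role. We show that the decay of the gaps has an elementary proof in this regime too.

Recall that a \emph{gap} of $\cS$ is a bounded component of $\R\setminus\cS$. The \emph{label} of a gap of $\cS_\omega$ is the integer $k$ such that the integrated density of states equals $k\omega$ modulo $1$ on the gap.

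\begin{thmG}
Let $\omega\in\T_{c,a}$ and suppose that $L\ge\gamma>0$ on $(E',E'')$. There are $C,\kappa,\beta>0$, depending only on $V,c,a,\gamma$, such that the following hold for gaps contained in $(E',E'')$.
\begin{enumerate}
\item[(i)] A gap of $\cS_\omega$ with label $k$ has length at most $C\exp(-\kappa\sqrt{|k|})$. A gap of $\cS_{N,\omega}$ has length at most $C\exp(-\kappa\sqrt N)$.
\item[(ii)] Let $M\ge1$. If $G_1,G_2$ are distinct gaps of $\cS_\omega$, or of the same set $\cS_{N,\omega}$, and $|G_1|,|G_2|\ge e^{-M}$, then $\dist(G_1,G_2)\ge\kappa M^{-\beta}$.
\end{enumerate}
\end{thmG}

Theorem G of \cite{DGSV18} gives a separation of the form $\exp(-(\log M)^{C})$, and its authors ask whether a power of $M$ is possible. Part (ii) shows that it is.

\subsection{Description of the Method}

The proof in \cite{DGSV18} starts from the H\"older continuity of $L$, due to Goldstein and Schlag \cite{GolSch01}. It then uses the large deviation theorem for Dirichlet determinants and the uniform upper bounds of \cite{GolSch08}, a Wegner estimate, and an induction on scales in which semialgebraic bounds control the graphs of the eigenvalues. We keep the first of these inputs (Proposition A below) and use none of the others.

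For $\cS_\omega$ the argument has three steps.
\begin{itemize}
\item By Bernstein's inequality, the transfer matrix of length $\ell$ has norm at least $\frac12e^{\ell L}$ on an arc of phases of length about $1/\ell$. Every orbit meets this arc within $O(\ell^2)$ steps.
\item One large transfer matrix between two sites makes the Green function between them small. So at distance $\delta$ from the spectrum, the stable direction is contracted after $n=O(\log^2(1/\delta))$ steps, at \emph{every} phase.
\item The label is the winding number of the stable direction. Each turn forces sign changes of a trigonometric polynomial of degree $O(n)$, so the label is $O(n)$.
\end{itemize}
The criterion of \cite{DGL16,Leg16,LYZZ17} then applies. For $\cS_{N,\omega}$ we use the recurrences for the determinants to show that the gaps are shorter than any power of $1/N$, while the bands are longer than a fixed power.

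Several of these devices have been used elsewhere. Sending every orbit through an arc on which the transfer matrix is large is a technique from quantum dynamics \cite{JitLas00,DamTch07,JitMav17}. Bounding a degree by counting zeros is familiar from almost reducibility \cite{Avi08}. Comparing shifted determinants to show that they cannot all be small goes back to \cite{GolSch08}. The last step of Lemma \ref{lem:band}, which converts eigenfunctions with small boundary values into mass of the density of states, also appears in the work of Han, Schlag, and Yang \cite{HSY26}.

\section{Transfer Matrices and the Green Function}

Fix $\omega\in\T_{c,a}$ and $\gamma>0$. The letters $C$ and $\kappa$ denote positive constants which may change from line to line. These constants, and those implicit in $\lesssim$ and $O(\cdot)$, depend only on $V,c,a,\gamma$. Put $K=\norm{V}_\infty+2$, so that all our spectra lie in $[-K,K]$. In the lemmas, all energies, real or complex, have modulus at most $K+1$. Outside Proposition A, the Diophantine condition is used only through its consequence
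\begin{equation}\label{eq:DC}
\norm{k\omega}\gtrsim k^{-2},\qquad k\in\Z\setminus\{0\}.
\end{equation}

Let $f_\Lambda(x)=\det(H_\Lambda(x)-z)$ and $f_n=f_{[1,n]}$, with $f_0=1$ and $f_{-1}=0$. We usually omit the energy $z$ from the notation. The transfer matrix
\begin{equation}\label{eq:M}
M_n(x)=\begin{bmatrix} f_n(x)&-f_{n-1}(x+\omega)\\ f_{n-1}(x)&-f_{n-2}(x+\omega)\end{bmatrix}
\end{equation}
has determinant $1$. It sends $(\psi(1),\psi(0))$ to $(\psi(n+1),\psi(n))$ for each solution of $H(x)\psi=z\psi$. Since $L(z)=\inf_n\frac1n\int_\T\log\norm{M_n(x)}dx$, we have
\[
R_n:=\max_{x\in\T}\norm{M_n(x)}\ge e^{nL(z)}\ge1 .
\]

The density of states measure is $\nu(A)=\int_\T \mathbf 1_A(H(x))(m,m)\,dx$, for any $m\in\Z$, and the integrated density of states is $\cN(E)=\nu((-\infty,E])$. The support of $\nu$ is $\cS_\omega$, and the Thouless formula states that $L(z)=\int\log|z-t|\,d\nu(t)$ for all complex $z$. See \cite{DamFil22} for these facts.

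The one non-classical result that we need is \cite[Theorem 6.1]{GolSch01}; see also \cite{BouJit02} for the positivity of $L$ near $E_0$.

\begin{propA}
There are $r,\alpha\in(0,1/2)$, depending only on $V,c,a,\gamma$, such that if $E_0\in[-K,K]$ and $L(E_0)\ge\gamma$, then
\[
L(E)\ge\gamma/2\quad\text{and}\quad |L(E)-L(E_0)|\lesssim|E-E_0|^\alpha\qquad\text{for } E\in[E_0-r,E_0+r].
\]
\end{propA}

\begin{corollary}\label{cor:IDS}
For such $E_0$ and all $\eta>0$ we have $\nu([E_0-\eta,E_0+\eta])\lesssim\eta^\alpha$.
\end{corollary}

\begin{proof}
Since $0\le L(E)\le\log(C+|E|)$, the H\"older bound extends to all real $E$. By the Thouless formula, $L$ is the Poisson integral of its values on $\R$, and
\begin{align*}
\frac12\int\log\Bigl(1+\frac{\eta^2}{(t-E_0)^2}\Bigr)d\nu(t)&=L(E_0+i\eta)-L(E_0)\\
&=\frac1\pi\int_\R\frac{L(E_0+\eta s)-L(E_0)}{1+s^2}\,ds\lesssim\eta^\alpha .
\end{align*}
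The first integrand is nonnegative, and it is at least $\log2$ for $|t-E_0|\le\eta$.
\end{proof}

The next two lemmas record the standard consequences of analyticity and of \eqref{eq:DC}.

\begin{lemma}\label{lem:Bernstein}
There is a matrix-valued trigonometric polynomial $P_n$ of degree $O(n)$, real if the energy is real, such that $\norm{M_n-P_n}\le1/4$ on $\T$. Moreover, $\norm{\partial_xM_n}\lesssim nR_n$ on $\T$.
\end{lemma}

\begin{proof}
The matrix $M_n$ is holomorphic and bounded by $e^{Cn}$ on a fixed strip around $\T$. Hence its $k$-th Fourier coefficient has norm at most $e^{Cn-\kappa|k|}$. Truncating the Fourier series at a large multiple of $n$ gives $P_n$ with $\norm{M_n-P_n}+\norm{\partial_x(M_n-P_n)}\le1/4$. Now apply Bernstein's inequality to the entries of $P_n$, and recall that $R_n\ge1$.
\end{proof}

\begin{lemma}\label{lem:dense}
For each $y\in\T$ and each integer $Q\ge1$ there is an integer $0\le j<Q$ with $\norm{j\omega-y}\lesssim Q^{-1/2}$.
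\end{lemma}

\begin{proof}
By Dirichlet's theorem there are coprime $p,q$ with $1\le q\le Q$ and $|q\omega-p|\le1/Q$. By \eqref{eq:DC}, $q\gtrsim Q^{1/2}$. For $0\le j<q$ the point $j\omega$ is within $1/q$ of $jp/q$, and the points $jp/q$ run through all multiples of $1/q$ modulo $1$.
\end{proof}

We can now prove a bound for the Green function that has no exceptional phases. Its rate of decay does not depend on the distance to the spectrum.

\begin{lemma}\label{lem:Green}
Let $E\in\R$ and $L(E)\ge\gamma/2$. Let $x\in\T$, and let $\Lambda$ be a finite interval or $\Z$. If $\dist(E,\spec H_\Lambda(x))\ge\delta$ with $0<\delta\le1$, then $\cG=(H_\Lambda(x)-E)^{-1}$ satisfies
\[
|\cG(j,k)|\lesssim\delta^{-2}\exp\bigl(-\kappa\sqrt{|j-k|}\bigr),\qquad j,k\in\Lambda .
\]
\end{lemma}

\begin{proof}
All entries of $\cG$ are bounded by $1/\delta$, so we may assume that $d=k-j$ is large. For $s\le t$ we have $\cG(s,t)=u(s)v(t)$. Here $u$ and $v$ are the solutions obeying the left and the right boundary condition (square summability if $\Lambda=\Z$), normalized by $u(s+1)v(s)-u(s)v(s+1)=1$. For $j\le p<q\le k$,
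\[
f_{[p+1,q-1]}(x)=v(p)u(q)-u(p)v(q).
\]
Indeed, as functions of $q$, both sides are the solution that equals $0$ at $p$ and $1$ at $p+1$. Multiplying by $u(j)v(k)$, we obtain
\begin{equation}\label{eq:key}
\bigl|f_{[p+1,q-1]}(x)\,\cG(j,k)\bigr|=\bigl|\cG(j,p)\cG(q,k)-\cG(j,q)\cG(p,k)\bigr|\le2\delta^{-2}.
\end{equation}

It remains to find one large determinant between $j$ and $k$. Let $\ell=\lfloor\varepsilon\sqrt d\rfloor$ with a small constant $\varepsilon>0$. By Lemma \ref{lem:dense}, there is an integer $m\in[j,j+d/2)$ such that $x+m\omega$ is within $Cd^{-1/2}$ of a point where $\norm{M_\ell}$ is maximal. By Lemma \ref{lem:Bernstein},
\[
\norm{M_\ell(x+m\omega)}\ge(1-C\varepsilon)R_\ell\ge\tfrac12e^{\gamma\ell/2}.
\]
So some entry of this matrix has modulus at least $\frac14e^{\gamma\ell/2}$. By \eqref{eq:M}, that entry is $\pm f_{[p+1,q-1]}(x)$ with $j\le m\le p<q\le m+\ell+1\le k$. The lemma follows from \eqref{eq:key}.
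\end{proof}

\section{Labels and Lengths of the Gaps}

Let $E\in\R\setminus\cS_\omega$ and $\cG_x=(H(x)-E)^{-1}$. Let $s(x)\subset\R^2$ be the line of initial data $(\psi(1),\psi(0))$ of the solutions that are square summable at $+\infty$. It contains the vectors $(\cG_x(1,t),\cG_x(0,t))$ for $t=0,-1$, which do not both vanish. Thus $s(x)$ is continuous in $x$, and we can write
\[
s(x)=\R\,(\cos\theta(x),\sin\theta(x)),\qquad \theta(x+1)=\theta(x)+\pi k(E),
\]
with $\theta:\R\to\R$ continuous and $k(E)\in\Z$. The gap labelling theorem \cite{JohMos82,DelSou83,Joh86} identifies this winding number with the label.

\begin{propB}
For $E\in\R\setminus\cS_\omega$ we have $\cN(E)\equiv k(E)\,\omega\pmod1$.
\end{propB}

We recall why. Let $\Delta(x)\in(-\pi/2,3\pi/2)$ be the angle by which $M_1(x)$ turns the vectors of $s(x)$. It is continuous in $x$, and Sturm oscillation theory gives $\pi\cN(E)=\int_\T\Delta(x)\,dx$. Since $M_1(x)s(x)=s(x+\omega)$, the function $\theta(x+\omega)-\theta(x)-\Delta(x)$ is a constant in $\pi\Z$. Finally, $\int_0^1(\theta(x+\omega)-\theta(x))\,dx=\pi k(E)\omega$.

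\begin{lemma}\label{lem:label}
If $E\in\R\setminus\cS_\omega$ and $L(E)\ge\gamma/2$, then
\[
\dist(E,\cS_\omega)\lesssim\exp\bigl(-\kappa\sqrt{|k(E)|}\bigr).
\]
\end{lemma}

\begin{proof}
Put $k=k(E)$ and $\delta=\min(1,\dist(E,\cS_\omega))$. It suffices to show that $|k|\lesssim\log^2(2/\delta)$, and we may assume $k\ne0$. Let $\psi$ be the solution whose initial data form a unit vector $\xi\in s(x)$. Applying first $H(x)-E$ and then $\cG_x$ to $\mathbf 1_{[1,\infty)}\psi$, we get
\[
\psi(m)=\cG_x(m,1)\psi(0)-\cG_x(m,0)\psi(1),\qquad m\ge1 .
\]
By Lemma \ref{lem:Green} there is therefore an $n\lesssim\log^2(2/\delta)$ such that
\[
|M_n(x)\xi|\le1/2\qquad\text{for all } x\in\T \text{ and all unit vectors }\xi\in s(x).
\]

Let $e_1,e_2$ be the standard basis of $\R^2$. Where $s(x)=\R e_1$ we have $|M_n(x)e_1|\le1/2$. Where $s(x)=\R e_2$ we have $|M_n(x)e_2|\le1/2$, and hence $|M_n(x)e_1|\ge2$, because $\det M_n=1$. With $P_n$ from Lemma \ref{lem:Bernstein}, the real trigonometric polynomial
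\[
|P_n(x)e_1|^2-1
\]
is thus negative where $s(x)$ is horizontal and positive where $s(x)$ is vertical. In one period $\theta$ changes by $\pi k$, so this polynomial changes sign at least $2|k|$ times. Its degree is $O(n)$, and so $|k|\lesssim n$.
\end{proof}

\section{The Spectrum on a Finite Interval}

For $n\ge2$ let $E_1(x)<\dots<E_n(x)$ be the eigenvalues of $H_{[1,n]}(x)$. We call the intervals $E_j(\T)$ \emph{bands} and denote their union by $\Sigma_n$. Thus $\cS_{N,\omega}=\Sigma_{2N+1}$. Expansion along the last and the first row gives
\begin{equation}\label{eq:rec}
\begin{aligned}
f_{n+1}(x)&=\bigl(V(x+(n+1)\omega)-z\bigr)f_n(x)-f_{n-1}(x)\\
&=\bigl(V(x+\omega)-z\bigr)f_n(x+\omega)-f_{n-1}(x+2\omega).
\end{aligned}
\end{equation}
By Cramer's rule, the corner entries of $\cG_x=(H_{[1,n]}(x)-z)^{-1}$ are
\begin{equation}\label{eq:Cramer}
\cG_x(1,1)=\frac{f_{n-1}(x+\omega)}{f_n(x)},\qquad
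\cG_x(n,n)=\frac{f_{n-1}(x)}{f_n(x)},\qquad
\cG_x(1,n)=\frac1{f_n(x)} .
\end{equation}

We first show that the gaps of $\Sigma_n$ are short.

\begin{lemma}\label{lem:gap}
If $\min\Sigma_n\le E\le\max\Sigma_n$ and $L(E)\ge\gamma/2$, then $\dist(E,\Sigma_n)\lesssim e^{-\kappa\sqrt n}$.
\end{lemma}

\begin{proof}
Suppose that $\delta=\min(1,\dist(E,\Sigma_n))>0$, and let $\varepsilon=\max_x1/|f_n(x)|$. Lemma \ref{lem:Green} and \eqref{eq:Cramer} give $\varepsilon\lesssim\delta^{-2}e^{-\kappa\sqrt n}$. So it suffices to prove that $\delta\lesssim\varepsilon$, and we may assume $\varepsilon\le1/2$.

The function $g(x)=\cG_x(1,1)$ is real and continuous, and $|g|\le1/\delta$. By the second line of \eqref{eq:rec} and $\det M_{n+1}=1$,
\[
g(x)\bigl(V(x+\omega)-E-g(x+\omega)\bigr)=\frac{f_{n-1}(x+\omega)f_{n+1}(x)}{f_n(x)f_n(x+\omega)}=1-\frac1{f_n(x)f_n(x+\omega)} .
\]
The right-hand side is within $\varepsilon^2$ of $1$. It follows that $1/|g|\lesssim1/\delta$, that $g$ has constant sign on $\T$, and that
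\[
V(x+m\omega)-E=g_m+\frac1{g_{m-1}}+O(\varepsilon^2/\delta),\qquad\text{where } g_m=g(x+m\omega).
\]
For a real unit vector $\varphi$ supported in $[1,n]$, completing squares gives
\[
\bigl\langle(H_{[1,n]}(x)-E)\varphi,\varphi\bigr\rangle=\sum_{m\in\Z}g_m\Bigl(\varphi(m)-\frac{\varphi(m+1)}{g_m}\Bigr)^2+O(\varepsilon^2/\delta).
\]
The sum has the sign of $g$ for all $x$ and $\varphi$. On the other hand, $\Sigma_n$ has points on both sides of $E$, so the left-hand side takes both a value $\ge\delta$ and a value $\le-\delta$. Hence $\delta\lesssim\varepsilon^2/\delta$.
\end{proof}

To show that the bands are long, we need to know that $f_n$ is not much smaller than the whole transfer matrix.

\begin{lemma}\label{lem:det}
If $z$ is a complex energy with $L(z)\ge\gamma$, then $R_{n+1}\lesssim n^2\max_{x\in\T}|f_n(x)|$.
\end{lemma}

\begin{proof}
Write $R=R_{n+1}$ and $F=\max_x|f_n(x)|$. By \eqref{eq:rec},
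\[
f_{n+1}(x)=-f_{n-1}(x)+O(F),\qquad f_{n-1}(x+2\omega)=f_{n-1}(x)+O(F).
\]
Given $Q\ge1$, Lemma \ref{lem:dense} with $y=\omega/2$ provides $0\le j<Q$ such that $\norm{2j\omega-\omega}\lesssim Q^{-1/2}$. We iterate the second relation $j$ times and use the bound $|\partial_xf_{n-1}|\lesssim nR$ from Lemma \ref{lem:Bernstein}. This gives $f_{n-1}(x+\omega)=f_{n-1}(x)+O(QF+nRQ^{-1/2})$. By \eqref{eq:M}, the matrix $M_{n+1}$ is therefore nearly scalar:
\[
M_{n+1}(x)=-f_{n-1}(x)\,\mathrm{Id}+O(QF+nRQ^{-1/2}).
\]
At a point where its norm is maximal, its singular values are $R$ and $1/R$. Since $R\ge e^\gamma$, we conclude that
\[
R\lesssim R-1/R\lesssim QF+nRQ^{-1/2}.
\]
Take $Q$ to be a large multiple of $n^2$ and absorb the last term.
\end{proof}

\begin{lemma}\label{lem:band}
If a band $B=E_j(\T)$ contains a point $E_0$ with $L(E_0)\ge\gamma$, then $|B|\gtrsim n^{-b}$, where $b=2+8/\alpha$.
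\end{lemma}

\begin{proof}
We show that every $\eta\in(0,1]$ with $\eta\ge|B|$ satisfies $\eta\gtrsim n^{-b}$. Let $z=E_0+i\eta$. The Thouless formula gives $L(z)\ge L(E_0)\ge\gamma$. Let $F=\max_x|f_n(x)|$ at this energy. By Lemmas \ref{lem:Bernstein} and \ref{lem:det} we have $|f_{n-1}|\lesssim n^2F$ and $|\partial_xf_n|\lesssim n^3F$. In particular, $|f_n|\ge F/2$ on an arc $X$ of length $|X|\gtrsim n^{-3}$.

Let $x\in X$, and let $\psi$ be a real unit eigenvector of $H_{[1,n]}(x)$ for the eigenvalue $E_j(x)$. Since $|E_j(x)-E_0|\le\eta$, the spectral theorem and \eqref{eq:Cramer} give
\[
\frac{\psi(1)^2+\psi(n)^2}{2\eta}\le\im\bigl(\cG_x(1,1)+\cG_x(n,n)\bigr)\lesssim n^2 .
\]
Extend $\psi$ by zero to $\Z$. Then $\norm{(H(x)-E_0)\psi}\le\rho/2$ with $\rho=Cn\sqrt\eta$. So the spectral projection $\Pi_x$ of $H(x)$ for the interval $[E_0-\rho,E_0+\rho]$ satisfies
\[
\sum_{m=1}^n\Pi_x(m,m)\ge\langle\Pi_x\psi,\psi\rangle\ge3/4,\qquad x\in X .
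\]
Integrating in $x$ and using Corollary \ref{cor:IDS}, we obtain
\[
n^{-3}\lesssim n\,\nu([E_0-\rho,E_0+\rho])\lesssim n\,(n\sqrt\eta)^\alpha ,
\]
which is the desired bound.
\end{proof}

\section{Proofs of Theorems G and H}

\begin{proof}[Proof of Theorem G]
For (i), apply Lemma \ref{lem:label} or Lemma \ref{lem:gap} at the midpoint of the gap.

For (ii), suppose that $G_1$ lies to the left of $G_2$. Let $E_0$ be the right endpoint of $G_1$ and $d=\dist(G_1,G_2)$. Note that $L(E_0)\ge\gamma$. In the case of $\cS_\omega$, the function $\cN$ takes different values in $(0,1)$ on the two gaps, so their labels $k_1,k_2$ are different. By (i), $|k_1|,|k_2|\lesssim M^2$. Then \eqref{eq:DC} and Corollary \ref{cor:IDS} give
\[
M^{-4}\lesssim\norm{(k_1-k_2)\omega}\le\nu([E_0,E_0+d])\lesssim d^\alpha .
\]
In the case of $\cS_{N,\omega}$, part (i) gives $N\lesssim M^2$. A band containing $E_0$ lies between the two gaps, so $d\gtrsim M^{-2b}$ by Lemma \ref{lem:band}. In both cases we may take $\beta=2b$.
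\end{proof}

\begin{proof}[Proof of Theorem H]
Let $I=(E_0-\sigma,E_0+\sigma)$. By Proposition A and Corollary \ref{cor:IDS}, we can choose $\sigma_0\le r$ so that $L\ge\gamma/2$ on $I$ and $\nu(I)<1$. We prove the first inequality in \eqref{eq:local}; the second follows after decreasing $\sigma_0$.

\emph{The case $\cS=\cS_\omega$.} On each component $J$ of $I\setminus\cS$ the function $\cN$ is constant, and hence so is the label $k(J)$. Lemma \ref{lem:label}, applied at the midpoint of $J$, gives $|J|\lesssim\exp(-\kappa\sqrt{|k(J)|})$. Any two components $J,J'$ are separated by a point of the support of $\nu$, so the values of $\cN$ on them differ by a number in $(0,\nu(I)]$. Therefore $k(J)\ne k(J')$, and
\[
|k(J)-k(J')|^{-2}\lesssim\norm{(k(J)-k(J'))\omega}\le\nu(I)\lesssim\sigma^\alpha .
\]
Thus all components but at most one have $|k(J)|\ge\kappa\sigma^{-\alpha/2}$. The exceptional component does not contain $E_0$, so its length is at most $\sigma$. It follows that
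\[
|I\setminus\cS|\le\sigma+C\sum_{|k|\ge\kappa\sigma^{-\alpha/2}}e^{-\kappa\sqrt{|k|}}\le\sigma+C\sigma^2 .
\]

\emph{The case $\cS=\Sigma_n$, $n=2N+1$.} Let $B$ be a band containing $E_0$. If $|B|\ge\sigma$, then $|\cS\cap I|\ge\sigma$. Otherwise $n^{-b}\lesssim\sigma$ by Lemma \ref{lem:band}. Testing $H_{[1,n]}(x)$ on the vectors $(1,\pm1,0,\dots,0)/\sqrt2$ shows that $\diam\cS\ge2$. So one of the two halves of $I$, call it $I'$, lies in the convex hull of $\cS$. The set $I'\setminus\cS$ has at most $n$ components. By Lemma \ref{lem:gap}, applied at their midpoints, each has length $\lesssim e^{-\kappa\sqrt n}$. Hence
\[
|I'\setminus\cS|\lesssim ne^{-\kappa\sqrt n}\lesssim n^{-2b}\lesssim\sigma^2 .
\]
This completes the proof of \eqref{eq:local}.

For (b), put $\cS'=\cS\cap(E',E'')$ and $\sigma_1=\min(\sigma_0,\varepsilon)$. The set $\cS'$ is closed, and it contains every point of $\cS$ at distance less than $\sigma_1$ from $\cS'$. So for $E\in\cS'$ and $0<\sigma\le\diam\cS'\le2K$, the bound \eqref{eq:local} gives
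\[
|\cS'\cap(E-\sigma,E+\sigma)|\ge\tfrac12\min(\sigma,\sigma_1)>\frac{\sigma_1}{5K}\,\sigma .
\]
Part (a) is the case $(E',E'')=\R$, $\varepsilon=1$.
\end{proof}

\end{document}
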